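\documentclass[10pt, oneside, a4paper]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.}{0.2em}{}[.\hspace{0.3em}-- ]
\titleformat{\section}{\centering\large\bfseries}{\thesection.}{0.2em}{}[]
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{itheo}{Theorem}
\renewcommand{\theitheo}{\Alph{itheo}}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\sha}{\mathord}{mcy}{"58}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\G}{\mathrm{G}}
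\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\Ega}{E_{\gamma,a}}
\DeclareMathOperator{\Tr}{Tr}

\title{Large Tate--Shafarevich groups over $\F_q(t)$:\\ a short proof of a theorem of Griffon and de Wit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract --}
Let $q$ be a power of an odd prime $p$, and let $\gamma\in\F_q^\times$.
Griffon and de Wit proved that the Tate--Shafarevich group of the elliptic curve $y^2=x^3+(t^{q^a}-t)x^2+\gamma x$ over $\F_q(t)$ is finite, has no $p$-torsion, and has order $H^{1+o(1)}$ as $a\to\infty$, where $H$ is the height of the curve.
We give a shorter proof, which yields an explicit error term, uniform in $q$ for fixed $p$.

The hard step is a lower bound on the central value of the $L$-function.
We deduce it from Katz's estimate for Kloosterman angles by taking one norm and summing one geometric series.
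No discrepancy estimate or cut-off function is needed.

\smallskip
\noindent{\it 2020 Math.\ Subj.\ Classification:} 11G05, 11G40, 14G10, 11L05.

\section*{Introduction}\setcounter{section}{0}

\subsection{Large Tate--Shafarevich groups}
Throughout, $q$ is a power of an odd prime $p$ and $K=\F_q(t)$.
The height of an elliptic curve $E/K$ with minimal discriminant divisor $\Delta_{\min}(E)$ is
\[H(E):=q^{\frac1{12}\deg\Delta_{\min}(E)}.\]
If $E$ is non-isotrivial and its Tate--Shafarevich group $\sha(E)$ is finite, then $|\sha(E)|\ll_{q,\varepsilon}H(E)^{1+\varepsilon}$ by a theorem of Goldfeld and Szpiro \cite{GS}.
The sharpness of such bounds was studied over $\Q$ by de Weger \cite{dW}.
Over $K$, the exponent $1$ is attained within an isogeny class by Frobenius pull-backs (see \cite[\S1.5]{GdW}, after \cite{Ulm19}), and among twists of a constant curve by the examples of \cite{GU}.

Griffon and de Wit found a family of neither kind.
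For $\gamma\in\F_q^\times$ and an integer $a\geq1$, put $\wp_a(t):=t^{q^a}-t$ and
\begin{equation}\label{eq.model}
\Ega:\qquad y^2=x^3+\wp_a(t)\,x^2+\gamma x.
\end{equation}
These curves come from the work of Pries and Ulmer \cite{PU}, who showed that they have rank $0$ and satisfy the Birch and Swinnerton-Dyer (BSD) conjecture.
The main theorem of \cite{GdW} reads as follows.

\begin{itheo}[Griffon--de Wit]\label{theo.A}\leavevmode
\begin{enumerate}[(1)]
\setlength{\itemsep}{0pt}
\item Distinct pairs $(\gamma,a)$ give curves $\Ega$ which are neither $\overline K$-isomorphic nor $K$-isogenous.
\item Each group $\sha(\Ega)$ is finite.
\item For each $\gamma\in\F_q^\times$, one has $|\sha(\Ega)|=H(\Ega)^{1+o(1)}$ as $a\to\infty$.
\item Each group $\sha(\Ega)$ has trivial $p$-primary part.
\end{enumerate}
\end{itheo}

\noindent
They show moreover that the $o(1)$ is $O_q(1/a)$.
We will prove (1) together with the following more precise form of (2), (3) and (4).

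\begin{itheo}\label{theo.B}
For all $\gamma\in\F_q^\times$ and $a\geq1$, the group $\sha(\Ega)$ is finite, its order is congruent to $\pm1$ modulo $p$, and
\[\left|\frac{\log|\sha(\Ega)|}{\log H(\Ega)}-1\right|\leq\frac{176\,p}{a\log q}.\]
\end{itheo}

\subsection{Comparison with earlier work}
The difficulty lies in the lower bound in (3).
As in \cite{GdW}, it comes down to bounding the mean of $-\log|\sin2\theta|$, where $\theta$ runs over angles of Kloosterman sums.
In \cite[\S\S6--7]{GdW} this mean is shown to converge.
That argument, which follows \cite{Gri}, has three parts.
The first is an effective Sato--Tate theorem for the places of degree dividing $a$; it is imported from \cite[Thm.\ 6.6]{Gri}, where it is proved by adapting the method of Katz \cite{Katz} with the help of results of Fu--Liu and of discrepancy theory.
The second is a Liouville inequality.
The third is the approximation of the logarithm by differentiable functions of controlled variation.
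We know of no other proof of (3).
Azon's analogue for abelian surfaces \cite{Azon} also proceeds through the distribution of the angles.

Our starting point is that the mean need only be \emph{bounded}, so that a constant factor may be lost.
Over a field with $Q$ elements, Liouville's argument shows that $|\sin2\theta|$ is at least $Q^{-p}$.
This gives the pointwise inequality
\[\big|1-r\,\e^{4i\theta}\big|\leq3\,|\sin2\theta|^{1/(2p)},\qquad\text{where }r=1-Q^{-1/2}.\]
The logarithm of the left-hand side is a power series in $r$, and Katz's estimate bounds its sum over all $\theta$ by a geometric series.
Since $-\log|\sin2\theta|$ is non-negative, the resulting bound passes at once from the set of all Kloosterman angles to those which occur in the $L$-function.
We therefore prove no equidistribution statement for the latter.
We also do without the $p$-adic slopes used in \cite[\S5, \S8.1]{GdW}: assertions (2) and (4) come from reducing a single product modulo a prime above $p$.

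Several ingredients are not new.
The formula for the $L$-function and the way it is computed are those of \cite[\S4]{GdW}, and the invariants of $\Ega$ are found in \cite[\S2]{GdW}; we give complete proofs of both.
The congruence for Kloosterman sums is classical (see \cite[\S1.2]{Katz80}) and is also used in \cite[Lem.\ 5.1]{GdW}.
The use of a Liouville inequality in this problem is due to Griffon \cite{Gri}, and the norm argument by which we obtain it appears, for prime fields, in \cite[Prop.\ 1]{BDM}.
Moving slightly away from the critical line is a familiar way to bound $L$-functions from above (see for instance \cite{Sou}); here the Liouville inequality makes it give a bound from below.

No result of \cite{GdW} or \cite{Gri} is assumed.
Beyond textbook material, we quote two theorems: the rank $0$ case of the BSD conjecture (Theorem \ref{theo.BSD}), and Katz's estimate (Theorem \ref{theo.Katz}), which depends on Deligne's Riemann Hypothesis.
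The original proof uses the first, and rests on a variant of the second.

\subsection{Organisation of the paper}
Sections \ref{sec.inv} and \ref{sec.sums} state the results that we quote.
Section \ref{sec.curves} computes the invariants of $\Ega$, and section \ref{sec.L} expresses $|\sha(\Ega)|$ as a product of cyclotomic integers.
The new estimate is Proposition \ref{prop.key} in section \ref{sec.central}.
Section \ref{sec.proof} concludes.

\numberwithin{equation}{section}

\section{Invariants of elliptic curves and the BSD formula}\label{sec.inv}

\subsection{Local invariants}
Let $E$ be an elliptic curve over $K$, and $v$ a place of $K$.
Write $E_0(K_v)$ for the group of points with nonsingular reduction on a minimal model at $v$.
Put $\tau_v:=[E(K_v):E_0(K_v)]$ and $\tau(E):=\prod_v\tau_v$.
The following facts can be found in \cite[Chap.\ VII]{AEC} and \cite[\S IV.9]{ATAEC}.
\begin{enumerate}[(R1)]
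\setlength{\itemsep}{0pt}
\item A $v$-integral Weierstrass model with $v(\Delta)\leq1$ or $v(c_4)<4$ is minimal. If $v(\Delta)\leq1$, then $\tau_v=1$.
\item If the reduction at $v$ is additive, then $\tau_v\leq4$ and all torsion points of $E_0(K_v)$ have $p$-power order.
\item Curves which are $K$-isogenous have the same places of bad reduction.
\end{enumerate}

\subsection{The $L$-function and the BSD formula}
For $t\in\mathbb P^1(\F_{q^n})$, let $E_t$ be the plane cubic over $\F_{q^n}$ obtained by specialising a model of $E$ which is minimal at $t$.
The Euler product for the $L$-function of $E$ is equivalent to the identity
\begin{equation}\label{eq.logL}
\log L(E,T)=\sum_{n\geq1}\frac{T^n}{n}\sum_{t\in\mathbb P^1(\F_{q^n})}\big(q^n+1-|E_t(\F_{q^n})|\big).
\end{equation}
When $E$ is non-isotrivial, $L(E,T)$ is a polynomial.

\begin{theo}[Tate \cite{Tate}, Milne \cite{Milne}; see also \cite{Ulm11}]\label{theo.BSD}
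If $E/K$ is non-isotrivial and $L(E,q^{-1})\neq0$, then $E(K)$ and $\sha(E)$ are finite, and
\[L(E,q^{-1})=\frac{q\,|\sha(E)|}{H(E)}\cdot\frac{\tau(E)}{|E(K)|^2}.\]
\end{theo}

\section{The curves $\Ega$}\label{sec.curves}

Put $D:=\wp_a(t)^2-4\gamma$.
This polynomial is coprime to its derivative $-2\wp_a(t)$, hence squarefree.
The model \eqref{eq.model} has
\[\Delta=16\gamma^2D,\qquad c_4=16(D+\gamma),\qquad j=\frac{256\,(D+\gamma)^3}{\gamma^2D}.\]
Thus the finite poles of $j$ are the zeros of $D$, and they are simple.
In particular $\Ega$ is non-isotrivial.

\begin{prop}\label{prop.inv}
The model \eqref{eq.model} is minimal at all finite places, and $\Ega$ has additive reduction at $\infty$. Moreover,
\[H(\Ega)=q^{(q^a+1)/2},\qquad\tau(\Ega)=4,\qquad|\Ega(K)_{\mathrm{tors}}|=2.\]
\end{prop}

\begin{proof}
Write $E=\Ega$.
At a finite place $v$ we have $v(\Delta)\leq1$, so the model is minimal and $\tau_v=1$ by (R1).
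At infinity, let $u=1/t$ and $h=(q^a+1)/2$.
The substitution $(x,y)=(u^{-2h}X,u^{-3h}Y)$ gives
\[Y^2=X^3+(u-u^{q^a})X^2+\gamma u^{4h}X.\]
The $c_4$ of this model has valuation $2$, so it is minimal, and its reduction $Y^2=X^3$ is cuspidal.
Its discriminant is $u^{12h}\Delta$.
By the product formula $\deg\Delta_{\min}(E)=12h$, that is, $H(E)=q^h$.

The discriminant of $x^2+\wp_ax+\gamma$ is $D=\wp_a^2\,(1-4\gamma\wp_a^{-2})$, which is a square in $K_\infty$ but not in $K$.
Hence $E[2]\subset E(K_\infty)$, while $|E(K)[2]|=2$.
By (R2), the subgroup $E_0(K_\infty)$ has index at most $4$ and meets $E[2]$ trivially, so
\[E(K_\infty)=E_0(K_\infty)\oplus E[2].\]
Therefore $\tau_\infty=4$, and the prime-to-$p$ torsion of $E(K)$ is $E(K)[2]$.

Finally, suppose that $P\in E(K)$ has order $p$, and let $E'=E/\langle P\rangle$.
The dual of the separable isogeny $E\to E'$ is inseparable of degree $p$, so $j(E)=j(E')^p$.
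This is impossible because $j(E)$ has a simple pole.
\end{proof}

\begin{coro}\label{coro.distinct}
The pair $(\gamma,a)$ is determined by the $\overline K$-isomorphism class of $\Ega$, and also by its $K$-isogeny class.
\end{coro}

\begin{proof}
The zeros of the monic squarefree polynomial $D$ are the finite poles of $j$, and also the finite places of bad reduction.
In view of (R3), either class determines $D$.
It then determines $\deg D=2q^a$ and $D(0)=-4\gamma$.
\end{proof}

\section{Background on character sums}\label{sec.sums}

\subsection{Gauss and Kloosterman sums}
Let $\zeta=\e^{2\pi i/p}$, and let $\F$ be a field of characteristic $p$ with $Q$ elements.
Put $\psi_\F(x):=\zeta^{\Tr_{\F/\F_p}(x)}$, and let $\lambda_\F$ be the quadratic character of $\F$, with $\lambda_\F(0)=0$.
For $\alpha\in\F^\times$, set
\[\G_\F(\alpha):=-\sum_{x\in\F^\times}\lambda_\F(x)\psi_\F(\alpha x),\qquad\Kl_\F(\alpha):=-\sum_{x\in\F^\times}\psi_\F(x+\alpha/x).\]
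Both sums lie in $\Z[\zeta]$, and the substitution $x\mapsto x^p$ shows that they are unchanged when $\alpha$ is replaced by $\alpha^p$.
In $\Z[\zeta]/(1-\zeta)=\F_p$ every value of $\psi_\F$ becomes $1$, so
\begin{equation}\label{eq.cong}
\G_\F(\alpha)\equiv\overline{\G_\F(\alpha)}\equiv0\quad\text{and}\quad\Kl_\F(\alpha)\equiv1\pmod{1-\zeta}.
\end{equation}
We need the classical theorems of Gauss, Hasse--Davenport and Weil (see \cite[Chap.\ 5, \S\S2, 5]{LN}).
Here $\F'$ is the extension of $\F$ of degree $m\geq1$.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[(Ga)] One has $\G_\F(\alpha)^2=\pm Q$ and $\G_{\F'}(\alpha)=\G_\F(\alpha)^m$.
\item[(Kl)] There is an angle $\theta_\F(\alpha)\in[0,\pi]$ such that $\Kl_{\F'}(\alpha)=2Q^{m/2}\cos\big(m\,\theta_\F(\alpha)\big)$ for all $m\geq1$.
\end{enumerate}
Let $U_m(\theta):=\sin((m+1)\theta)/\sin\theta$, extended by continuity to $[0,\pi]$.

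\begin{theo}[Katz {\cite[Chap.\ 13]{Katz}}; see also {\cite[(6)]{Nie}}]\label{theo.Katz}
For every $m\geq1$,
\[\Big|\sum_{\alpha\in\F^\times}U_m\big(\theta_\F(\alpha)\big)\Big|\leq\frac{m+1}{2}\sqrt Q.\]
\end{theo}

\subsection{The sums attached to a place}
Let $P_q(a)$ be the set of orbits of $\beta\mapsto\beta^q$ on $\F_{q^a}^\times$, which we view as places of $K$.
For $v\in P_q(a)$, let $d_v$ be the size of the orbit and $q_v:=q^{d_v}$, so that $\sum_vd_v=q^a-1$.
Choose $\beta\in v$ and, with $\F=\F_q(\beta)=\F_{q_v}$, put
\[g_v:=\G_\F(\beta),\qquad\Kl_v:=\Kl_\F(\gamma\beta^2),\qquad\theta_v:=\theta_\F(\gamma\beta^2).\]
These numbers do not depend on the choice of $\beta$.

\section{The $L$-function and the order of $\sha(\Ega)$}\label{sec.L}

\subsection{The $L$-function}
The next statement is \cite[Thm.\ 4.1]{GdW}.

\begin{prop}\label{prop.L}
One has $\displaystyle L(\Ega,T)=\prod_{v\in P_q(a)}\big(1-g_v\Kl_v\,T^{d_v}+g_v^2q_v\,T^{2d_v}\big)$.
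\end{prop}

\begin{proof}
For $n\geq1$, write $\F=\F_{q^n}$, $\psi=\psi_\F$ and $\lambda=\lambda_\F$.
The cuspidal fibre at $\infty$ contributes nothing to \eqref{eq.logL}.
By Proposition \ref{prop.inv} we thus have $\log L(\Ega,T)=-\sum_nS_nT^n/n$, where
\[S_n=\sum_{t\in\F}\sum_{x\in\F}\lambda\big(x^3+\wp_a(t)x^2+\gamma x\big)=\sum_{t\in\F}\sum_{x\in\F^\times}\lambda\big(\wp_a(t)+x+\gamma/x\big).\]
The additive map $\wp_a:\F\to\F$ has kernel $k=\F\cap\F_{q^a}$, so its image has index $|k|$.
For $\beta\in k$, the character $z\mapsto\psi(\beta z)$ is trivial on this image, because $\beta\wp_a(t)=\wp_a(\beta t)$ has trace $0$.
By orthogonality, the equation $\wp_a(t)=z$ has exactly $\sum_{\beta\in k}\psi(\beta z)$ solutions $t\in\F$.
Setting $w=z+x+\gamma/x$, we get
\[S_n=\sum_{\beta\in k}\ \sum_{w\in\F}\lambda(w)\psi(\beta w)\sum_{x\in\F^\times}\psi(-\beta x-\beta\gamma/x)=\sum_{\beta\in k^\times}\G_\F(\beta)\,\Kl_\F(\gamma\beta^2).\]
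The set $k^\times$ is the union of the orbits $v\in P_q(a)$ with $d_v\mid n$.
With $\omega_{v,\pm}:=g_v\sqrt{q_v}\,\e^{\pm i\theta_v}$, properties (Ga) and (Kl) give
\[S_n=\sum_{v\in P_q(a),\ d_v\mid n}d_v\big(\omega_{v,+}^{n/d_v}+\omega_{v,-}^{n/d_v}\big).\]
Hence $L(\Ega,T)=\prod_v(1-\omega_{v,+}T^{d_v})(1-\omega_{v,-}T^{d_v})$, as claimed.
\end{proof}

\subsection{Non-vanishing and the order of $\sha$}
For $v\in P_q(a)$, consider the real number
\[n_v:=\Kl_v-g_v-\overline{g_v}\ \in\Z[\zeta].\]

\begin{theo}\label{theo.sha}
The group $\sha(\Ega)$ is finite, and
\begin{equation}\label{eq.sha}
L(\Ega,q^{-1})=\prod_{v\in P_q(a)}\frac{|n_v|}{\sqrt{q_v}},\qquad\quad|\sha(\Ega)|=\frac{H(\Ega)}{q}\,L(\Ega,q^{-1})=\prod_{v\in P_q(a)}|n_v|.
\end{equation}
Moreover, $|\sha(\Ega)|\equiv\pm1\pmod p$.
\end{theo}

\begin{proof}
Since $g_v\overline{g_v}=q_v$, the factor indexed by $v$ in Proposition \ref{prop.L} takes the value $-g_vn_v/q_v$ at $T=q^{-1}$.
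This has modulus $|n_v|/\sqrt{q_v}$.
By \eqref{eq.cong} we have $n_v\equiv1\pmod{1-\zeta}$, so no factor vanishes.
Theorem \ref{theo.BSD} and Proposition \ref{prop.inv} now show that $\sha(\Ega)$ is finite and that $L(\Ega,q^{-1})=q\,|\sha(\Ega)|/H(\Ega)>0$.
As $\prod_v\sqrt{q_v}=q^{(q^a-1)/2}=H(\Ega)/q$, we obtain \eqref{eq.sha}.
The integer $|\sha(\Ega)|=\pm\prod_vn_v$ is congruent to $\pm1$ modulo $1-\zeta$, and hence modulo $p$.
\end{proof}

\section{Bounds on the central value $L(\Ega,q^{-1})$}\label{sec.central}

This section proves the following estimate.

\begin{theo}\label{theo.central}
For all $\gamma\in\F_q^\times$ and $a\geq1$, one has $\big|\log L(\Ega,q^{-1})\big|\leq87\,p\,q^a/a$.
\end{theo}

\subsection{A sum over all Kloosterman angles}
We first work over a single finite field.

\begin{prop}\label{prop.key}
Let $\F$ be a field of characteristic $p$ with $Q$ elements, and put $s(\alpha):=|\sin2\theta_\F(\alpha)|$ for $\alpha\in\F^\times$.
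Then $s(\alpha)>0$ for all $\alpha$, and
\[\sum_{\alpha\in\F^\times}\log\frac1{s(\alpha)}\leq7pQ.\]
\end{prop}

\begin{proof}
By (Kl) we have $\big(2Q\,s(\alpha)\big)^2=\Kl_\F(\alpha)^2\big(4Q-\Kl_\F(\alpha)^2\big)$.
This element of $\Z[\zeta]$ is congruent to $-1$ modulo $1-\zeta$ by \eqref{eq.cong}, so its norm is a nonzero integer.
For $c\in\F_p^\times$, the automorphism $\zeta\mapsto\zeta^c$ sends $\Kl_\F(\alpha)$ to $\Kl_\F(c^2\alpha)$.
Bounding $s(c^2\alpha)$ by $1$ for $c\neq\pm1$, we find
\[1\leq\prod_{c\in\F_p^\times}\big(2Q\,s(c^2\alpha)\big)^2\leq(2Q)^{2(p-1)}s(\alpha)^4.\]
Since $2Q\leq Q^2$, it follows that $Q^{-p}\leq s(\alpha)\leq1$.

Put $z_\alpha:=\e^{4i\theta_\F(\alpha)}$ and $r:=1-Q^{-1/2}$.
The bounds just obtained give
\begin{equation}\label{eq.pointwise}
|1-rz_\alpha|\leq|1-z_\alpha|+(1-r)=2s(\alpha)+Q^{-1/2}\leq3\,s(\alpha)^{1/(2p)}.
\end{equation}
For $n\geq1$ we have $2\cos4n\theta=U_{4n}(\theta)-U_{4n-2}(\theta)$, so $\big|\sum_\alpha\operatorname{Re}z_\alpha^n\big|\leq2n\sqrt Q$ by Theorem \ref{theo.Katz}.
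Therefore
\begin{equation}\label{eq.series}
\sum_\alpha\log|1-rz_\alpha|=-\sum_{n\geq1}\frac{r^n}{n}\sum_\alpha\operatorname{Re}z_\alpha^n\geq-\frac{2\sqrt Q}{1-r}=-2Q.
\end{equation}
Taking logarithms in \eqref{eq.pointwise}, summing over $\alpha$ and using \eqref{eq.series}, we conclude that
\[\sum_\alpha\log\frac1{s(\alpha)}\leq2p\,(2+\log3)\,Q\leq7pQ.\qedhere\]
\end{proof}

\begin{rema}
An estimate of the shape of Theorem \ref{theo.Katz} cannot give the proposition on its own.
Moving one angle to $\pi/2$ would preserve that estimate up to a constant factor, and would make the sum in the proposition infinite.
\end{rema}

\subsection{Proof of Theorem \ref{theo.central}}
Let $v\in P_q(a)$ and $\ell_v:=|n_v|/\sqrt{q_v}$.
By (Ga) and (Kl), we have $\ell_v=2\,|\cos\theta_v-\varepsilon_v|$ for some $\varepsilon_v\in\{-1,0,1\}$.
The identity $\sin^22\theta=4\cos^2\theta\,(1-\cos\theta)(1+\cos\theta)$ shows that $\frac14\sin^22\theta_v\leq\ell_v\leq4$ in all three cases.
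Hence
\[|\log\ell_v|\leq\log4+2\log\frac1{|\sin2\theta_v|}.\]
Fix a divisor $d$ of $a$, and apply Proposition \ref{prop.key} to $\F=\F_{q^d}$.
The orbits $v$ with $d_v=d$ are disjoint $d$-element subsets of $\F^\times$, the map $\beta\mapsto\gamma\beta^2$ is two-to-one, and $\log(1/s)$ is non-negative.
Thus
\[\sum_{d_v=d}|\log\ell_v|\leq\frac1d\sum_{\beta\in\F^\times}\Big(\log4+2\log\frac1{s(\gamma\beta^2)}\Big)\leq(\log4+28p)\,\frac{q^d}{d}\leq29p\,\frac{q^d}{d}.\]
As $q\geq3$, each term of the sequence $(q^d/d)_{d\geq1}$ is at most $2/3$ of the next, so $\sum_{d\leq a}q^d/d\leq3q^a/a$.
Since $L(\Ega,q^{-1})=\prod_v\ell_v$ by \eqref{eq.sha}, summing over $d$ proves the theorem.\hfill$\Box$

\section{Proof of Theorems \ref{theo.A} and \ref{theo.B}}\label{sec.proof}

The finiteness and the congruence in Theorem \ref{theo.B} are part of Theorem \ref{theo.sha}.
By \eqref{eq.sha}, Theorem \ref{theo.central} and the inequality $\log q\leq q^a/a$, we have
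\[\big|\log|\sha(\Ega)|-\log H(\Ega)\big|\leq\log q+87p\,\frac{q^a}{a}\leq88p\,\frac{q^a}{a}.\]
Proposition \ref{prop.inv} gives $\log H(\Ega)\geq\frac12q^a\log q$, and dividing by $\log H(\Ega)$ completes the proof of Theorem \ref{theo.B}.

Assertions (2), (3) and (4) of Theorem \ref{theo.A} follow from Theorem \ref{theo.B}, and assertion (1) is Corollary~\ref{coro.distinct}.\hfill$\Box$

\small
\begin{thebibliography}{GdW19}

\bibitem[Azo24]{Azon}
Martin Azon.
\newblock Abelian surfaces over $\F_q(t)$ with large Tate--Shafarevich groups.
\newblock Preprint arXiv:2407.11679, 2024.

\bibitem[BDM24]{BDM}
Stephan Baier, Jishu Das and Jewel Mahajan.
\newblock A lower bound for classical Kloosterman sums and an application.
\newblock Preprint arXiv:2406.13013, 2024.

\bibitem[GS95]{GS}
Dorian Goldfeld and Lucien Szpiro.
\newblock Bounds for the order of the Tate--Shafarevich group.
\newblock {\em Compositio Math.}, 97(1-2):71--87, 1995.

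\bibitem[Gri18]{Gri}
Richard Griffon.
\newblock Bounds on special values of $L$-functions of elliptic curves in an Artin--Schreier family.
\newblock {\em European Journal of Mathematics}, 5(2):476--517. (arXiv:1801.08492, 2018.)

\bibitem[GU20]{GU}
Richard Griffon and Douglas Ulmer.
\newblock On the arithmetic of a family of twisted constant elliptic curves.
\newblock {\em Pacific J. Math.}, 305(2):597--640, 2020.

\bibitem[GdW19]{GdW}
Richard Griffon and Guus de Wit.
\newblock Elliptic curves with large Tate--Shafarevich groups over $\F_q(t)$.
\newblock arXiv:1907.13038, 2019.

\bibitem[Kat80]{Katz80}
Nicholas M. Katz.
\newblock {\em Sommes exponentielles}, volume 79 of {\em Ast\'erisque}.
\newblock Soc. Math. France, 1980.

\bibitem[Kat88]{Katz}
Nicholas M. Katz.
\newblock {\em Gauss sums, Kloosterman sums, and monodromy groups}, volume 116 of {\em Annals of Mathematics Studies}.
\newblock Princeton University Press, 1988.

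\bibitem[LN97]{LN}
Rudolf Lidl and Harald Niederreiter.
\newblock {\em Finite fields}.
\newblock Cambridge University Press, 2nd edition, 1997.

\bibitem[Mil75]{Milne}
James S. Milne.
\newblock On a conjecture of Artin and Tate.
\newblock {\em Ann. of Math. (2)}, 102(3):517--533, 1975.

\bibitem[Nie91]{Nie}
Harald Niederreiter.
\newblock The distribution of values of Kloosterman sums.
\newblock {\em Arch. Math.}, 56:270--277, 1991.

\bibitem[PU16]{PU}
Rachel Pries and Douglas Ulmer.
\newblock Arithmetic of abelian varieties in Artin--Schreier extensions.
\newblock {\em Trans. Amer. Math. Soc.}, 368(12):8553--8595, 2016.

\bibitem[Sil94]{ATAEC}
Joseph H. Silverman.
\newblock {\em Advanced topics in the arithmetic of elliptic curves}.
\newblock Springer, 1994.

\bibitem[Sil09]{AEC}
Joseph H. Silverman.
\newblock {\em The arithmetic of elliptic curves}.
\newblock Springer, 2nd edition, 2009.

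\bibitem[Sou09]{Sou}
Kannan Soundararajan.
\newblock Moments of the Riemann zeta function.
\newblock {\em Ann. of Math. (2)}, 170(2):981--993, 2009.

\bibitem[Tat66]{Tate}
John T. Tate.
\newblock On the conjectures of Birch and Swinnerton-Dyer and a geometric analog.
\newblock In {\em S\'eminaire Bourbaki, Vol.\ 9}, Exp.\ No.\ 306, pp.\ 415--440. Soc. Math. France, 1965/66.

\bibitem[Ulm11]{Ulm11}
Douglas Ulmer.
\newblock Elliptic curves over function fields.
\newblock In {\em Arithmetic of $L$-functions}, vol.\ 18 of {\em IAS/Park City Math. Ser.}, pp.\ 211--280. Amer. Math. Soc., 2011.

\bibitem[Ulm19]{Ulm19}
Douglas Ulmer.
\newblock On the Brauer--Siegel ratio for abelian varieties over function fields.
\newblock {\em Algebra \& Number Theory}, 13(5):1069--1120, 2019.

\bibitem[dW98]{dW}
Benjamin M. M. de Weger.
\newblock $A+B=C$ and big $\sha$'s.
\newblock {\em Quart. J. Math. Oxford Ser. (2)}, 49(193):105--128, 1998.

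\end{thebibliography}
\end{document}
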